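\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathcal C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\A}{\mathcal A}
\newcommand{\FC}{\mathcal{FC}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\HS}{\mathrm{HS}}

\title[Maximal Sobolev regularity in Neumann problems]{A short proof of maximal
Sobolev regularity in Neumann problems on infinite dimensional convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $u$ be the weak solution of the Kolmogorov equation $\lambda u-Ku=f$ of a convex
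gradient system, in a closed convex subset $\C$ of a Hilbert space. Da Prato and Lunardi
proved that $u\in W^{2,2}(\C,\nu)$, where $\nu$ is the invariant measure, that $Du$
satisfies a maximal estimate, and that the normal derivative of $u$ has null trace. We give
a short proof of these statements. The regularity comes from Bochner's identity for test
functions in $\R^n$, applied to smooth measures that dominate the marginals of $\nu$. This
part needs no smoothness of $\C$ or of the potential. The boundary condition is then read off
from the weak equation, with a test function concentrated near the boundary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\C$ be a closed convex subset of a separable Hilbert space $X$. This paper is about the
equation
\begin{equation}\label{eq}
\lambda u-\frac12\Tr[D^2u]-\langle Ax-DU(x),Du\rangle=f\quad\text{in }\C,
\end{equation}
with the Neumann boundary condition. The operator $A$ is self-adjoint and negative,
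$Q:=-\frac12A^{-1}$ has finite trace, $U:X\to\R\cup\{+\infty\}$ is convex, and $\lambda>0$.
The natural reference measure is $\nu=e^{-2U}\mu$, where $\mu$ is the centered Gaussian
measure with covariance $Q$. Formally, \eqref{eq} is the resolvent equation of the diffusion
$dZ=(AZ-DU(Z))\,dt+dW$ reflected at the boundary of $\C$. Reflected equations of this kind
were studied in \cite{NP,Z,ASZ}, among other papers.

Second order Sobolev estimates for \eqref{eq} were obtained in \cite{DPL04} for $X=\R^n$, in
\cite{BDPT1,BDPT2} for $U=0$ and smooth $\C$, and in \cite{DPL14} for $\C=X$. The general
result is due to G.~Da~Prato and A.~Lunardi \cite{DPL15}. They assume that $\C=\{G\le0\}$ and
that $U$ and $G$ have some Sobolev regularity. They prove that for $f\in L^2(\C,\nu)$ the weak
solution belongs to $W^{2,2}(\C,\nu)\cap W^{1,2}_{-1/2}(\C,\nu)$, that
\begin{equation}\label{old}
\frac12\int_\C\Tr[(D^2u)^2]\,d\nu+\int_\C\|Q^{-1/2}Du\|^2d\nu\le4\int_\C f^2d\nu,
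\end{equation}
and that $\langle Du,DG\rangle$ is a Sobolev function whose trace on $G^{-1}(0)$ vanishes.
Their proof penalizes the constraint and applies the infinite dimensional theory of
\cite{DPL14} to the penalized problems. For the boundary condition, the penalized solutions
are in turn approximated by cylindrical functions, and surface integrals with varying weights
are followed through both limits.

G.~Cappa and S.~Ferrari \cite{CF} extended the penalization method to Banach spaces, with
derivatives taken along the Cameron--Martin space. In the same framework, with $U=0$ and $\C$
open, Cappa \cite{Cappa} used instead the smooth cylindrical convex sets containing $\C$ that
were constructed in \cite{LMP}. He solves Neumann problems in these sets, controls the
boundary term by convexity, and passes to the limit in Green's formula. His argument is the
closest one to ours. There are also Hessian bounds in the theory of $RCD$ spaces
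\cite{Sav,Gigli}, which applies to log-concave measures (see \cite{AGSS}). They rest on a much
larger theory and are not formulated in terms of cylindrical approximation.

Our goal is a proof of the whole theorem of \cite{DPL15} that uses neither approximating
boundary value problems nor any regularity theory in infinite dimensions. It consists of two
observations.

The first one is in \S\ref{sec:reg}. For $n$ large, the $n$-dimensional marginal of
$\nu_{|\C}$ lies \emph{below} a measure of almost the same mass, whose density with respect
to the Gaussian marginal is smooth, positive and log-concave. For such a measure the equation
in $\R^n$ has approximate solutions in $C_c^\infty(\R^n)$, and Bochner's identity estimates
them. By domination the same estimates hold for $\nu_{|\C}$. Thus $u$ is a limit of one
sequence of smooth cylindrical functions in both $W^{2,2}(\C,\nu)$ and
$W^{1,2}_{-1/2}(\C,\nu)$. The lack of such a sequence is the reason given in \cite{DPL15} for
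the double approximation.

The second one is in \S\ref{sec:bd}. Once $\langle Du,DG\rangle$ is known to be a Sobolev
function, the boundary condition follows from the weak equation for $u$ itself. We insert the
cutoff $\eta(G/\eps)$ in that equation and in the Gauss formula. The two terms of order
$1/\eps$ are the same, and all the other volume terms tend to zero.

Theorems \ref{th:reg} and \ref{th:bd} contain Corollary 3.2, Proposition 3.9(ii) and
Theorem 3.11 of \cite{DPL15} (we use the numbering of the arXiv version). No result of
\cite{DPL14} or \cite{DPL15} is used. Apart from textbook facts, the only tool we quote is the
Gaussian divergence theorem of P.~Celada and A.~Lunardi \cite{CL}, on which the very notion of
trace rests.

Several ingredients are borrowed. Lemma \ref{le:clos} is the classical closability argument
along lines \cite{AR}. Lemma \ref{le:Rn} is standard \cite{BGL}, and combining Bochner's
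identity with a dense range is a familiar device in convexity \cite{CFM}. Finite dimensional
approximations of log-concave measures appear in \cite{FU,ASZ}, and approximation from outside
is used in \cite{DPL15,Cappa}. The trace inequality in Lemma \ref{le:trace} follows the method
of \cite{CL,DPL15}, where cutoffs depending on $G$ also occur. The pointwise inequality in
Lemma \ref{le:normal} is taken from \cite{DPL15}. We reprove all these lemmas.

\section{Notation and preliminaries}

Throughout, $\lambda>0$ is fixed and $Q$ is self-adjoint, positive, injective and of trace
class. Let $(e_k)$ be an orthonormal basis of $X$ with $Qe_k=\lambda_ke_k$. We write
$x_k=\langle x,e_k\rangle$, and $D_k$ for the derivative along $e_k$. The projection onto the
span of $e_1,\dots,e_n$ is $P_n$, and we identify its range with $\R^n$. Then
$\mu=\mu_n\otimes\mu_n^\perp$, where the factors are the images of $\mu$ under $P_n$ and
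$I-P_n$. The Hilbert--Schmidt norm is $\|\cdot\|_{\HS}$.

Let $\FC$ be the space of the functions $\varphi\circ P_n$ with $n\in\N$ and
$\varphi\in C_b^\infty(\R^n)$. We do not distinguish $\varphi$ from $\varphi\circ P_n$. The
coordinates generate the Borel $\sigma$-algebra of $X$. Hence $\FC$ is dense in $L^2$ of every
finite Borel measure, and a finite signed measure that annihilates $\FC$ is zero.

\subsection{Sobolev spaces}

\begin{Hypothesis}\label{hypU}
The function $U:X\to\R\cup\{+\infty\}$ is convex, lower semicontinuous and bounded from below.
The set $\C$ is closed and convex, and $\nu(\C)>0$, where $\nu=e^{-2U}\mu$.
\end{Hypothesis}

\begin{Remark}\label{rem:hyp}
In \cite[Hypothesis 2.1]{DPL15} lower semicontinuity is not mentioned. It is assumed there
that continuous convex functions $U_\alpha$, with $c\le U_\alpha\le U$ a.e., converge to $U$ in
$W^{1,p_0}_{1/2}(X,\mu)$ for some $p_0>2$. If $U_{\alpha_j}\to U$ a.e., then
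$\sup_jU_{\alpha_j}$ is a convex, lower semicontinuous version of $U$, bounded from below by
$c$. So that setting is included in ours, the case $\nu(\C)=0$ being trivial.
\end{Remark}

We set $V=2U$ in $\C$ and $V=+\infty$ outside $\C$. Then $V$ is convex, lower semicontinuous
and bounded from below, and $\nu_{|\C}=e^{-V}\mu$.

\begin{Lemma}\label{le:clos}
Let $\varphi_j\in\FC$ and $k\in\N$. If $\varphi_j\to0$ and $D_k\varphi_j\to g$ in
$L^1(\C,\nu)$, then $g=0$.
\end{Lemma}

\begin{proof}
Write $x=y+te_k$ with $y\perp e_k$. By Fubini's theorem, along a subsequence and for a.e.\ $y$,
both convergences hold in $L^1(\R,e^{-V(y+te_k)-t^2/2\lambda_k}dt)$. The convex function
$t\mapsto V(y+te_k)$ is continuous in the interior $I_y$ of the interval where it is finite.
So both convergences hold in $L^1_{loc}(I_y,dt)$, and $g(y+te_k)=0$ for a.e.\ $t\in I_y$.
Since $I_y$ carries the measure on the line, $g=0$.
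\end{proof}

Applying the lemma to $\varphi_j$ and then to $D_h\varphi_j$, we see that $Q^\theta D$ and
$(Q^\theta D,D^2)$, with domain $\FC$, are closable in $L^p(\C,\nu)$ for all $\theta\in\R$ and
$p\ge1$. The domain of the closure of $Q^\theta D$ is $W^{1,p}_\theta(\C,\nu)$, and we omit
$\theta$ when it is $0$. The domain of the closure of $(D,D^2)$ is $W^{2,p}(\C,\nu)$, the
Hessian being measured in $\|\cdot\|_{\HS}$. By mollification, starting from cylindrical
functions of class $C^1_b$ or $C^2_b$, as in \cite{DPL15}, gives the same spaces.

We also set
\[
E(\varphi):=4\lambda^2\varphi^2+4\lambda\|D\varphi\|^2+\|Q^{-1/2}D\varphi\|^2
+\|D^2\varphi\|_{\HS}^2,\qquad \|\varphi\|_\Y^2:=\int_\C E(\varphi)\,d\nu,
\]
and we call $\Y$ the completion of $\FC$ in this norm. By closability, $\Y$ is a Hilbert space
continuously embedded in $W^{2,2}(\C,\nu)\cap W^{1,2}_{-1/2}(\C,\nu)$.

\subsection{Elliptic problems in $\R^n$, with smooth potential}

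Let $\Psi\in C^\infty(\R^n)$ be convex, and set
\[
m=e^{-\Psi}\mu_n,\qquad
L\varphi=\tfrac12\Delta\varphi-\tfrac12\langle Q^{-1}\xi+D\Psi(\xi),D\varphi\rangle .
\]
For smooth $\varphi$ and $\psi$, one of which has compact support, we have
\begin{equation}\label{ibp}
\int\psi\,L\varphi\,dm=-\frac12\int\langle D\varphi,D\psi\rangle\,dm .
\end{equation}

\begin{Lemma}\label{le:Rn}
The space $(\lambda-L)(C_c^\infty(\R^n))$ is dense in $L^2(\R^n,m)$, and
\begin{equation}\label{bochner}
\int E(\varphi)\,dm\le4\int(\lambda\varphi-L\varphi)^2dm,\qquad\varphi\in C_c^\infty(\R^n).
\end{equation}
\end{Lemma}

\begin{proof}
We have $D(L\varphi)=L(D\varphi)-\frac12(Q^{-1}+D^2\Psi)D\varphi$, with $L$ acting on each
component. Using \eqref{ibp} twice we get Bochner's identity,
\[
4\int(L\varphi)^2dm=-2\int\langle D(L\varphi),D\varphi\rangle\,dm
=\int\big(\|D^2\varphi\|_{\HS}^2+\langle(Q^{-1}+D^2\Psi)D\varphi,D\varphi\rangle\big)\,dm .
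\]
Again by \eqref{ibp},
$\int(\lambda\varphi-L\varphi)^2dm=\int(\lambda^2\varphi^2+\lambda\|D\varphi\|^2+(L\varphi)^2)\,dm$.
Since $D^2\Psi\ge0$, \eqref{bochner} follows.

Let $g\in L^2(\R^n,m)$ be orthogonal to $(\lambda-L)(C_c^\infty(\R^n))$. Then $\lambda g=Lg$ in
the sense of distributions, so $g$ is smooth by interior elliptic regularity. For
$\chi\in C_c^\infty(\R^n)$, \eqref{ibp} gives
\[
2\lambda\int\chi^2g^2dm=-\int\langle Dg,D(\chi^2g)\rangle\,dm
=\int\big(g^2\|D\chi\|^2-\|D(\chi g)\|^2\big)\,dm\le\int g^2\|D\chi\|^2dm .
\]
Take $\chi(\xi)=\chi_0(\xi/R)$ with $\chi_0(0)=1$ and let $R\to\infty$. We obtain $g=0$.
\end{proof}

\section{The Neumann problem}

Hypothesis \ref{hypU} is in force from now on. For $f\in L^2(\C,\nu)$, the weak solution of the
Neumann problem for \eqref{eq} is the function $u\in W^{1,2}(\C,\nu)$ such that
\begin{equation}\label{weak}
\int_\C\Big((\lambda u-f)\psi+\frac12\langle Du,D\psi\rangle\Big)d\nu=0,
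\qquad\psi\in W^{1,2}(\C,\nu).
\end{equation}
It exists and is unique by the Riesz representation theorem. By density it suffices to check
\eqref{weak} for $\psi\in\FC$.

\subsection{Regularity of weak solutions}\label{sec:reg}

Let $\nu_n$ be the image of $\nu_{|\C}$ under $P_n$. The next lemma is the only step of the
regularity proof that involves the convexity of $\C$ and $U$.

\begin{Lemma}\label{le:maj}
Let $\eps>0$. For every sufficiently large $n$ there is a convex $\Psi\in C^\infty(\R^n)$ such
that $e^{-\Psi}\mu_n-\nu_n$ is a nonnegative measure of mass less than $\eps$.
\end{Lemma}

\begin{proof}
Being convex and lower semicontinuous, $V$ is the supremum of its continuous affine minorants.
Since $X$ is separable, a sequence $(\ell_j)$ of them suffices, and we may take $\ell_1$
constant. The functions
\[
V_k:=\frac1k\log\Big(\frac1k\sum_{j=1}^ke^{k\ell_j}\Big)
\]
are smooth and convex, they have bounded gradients, and
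\[
\max_{j\le k}\ell_j-\frac{\log k}{k}\le V_k\le\max_{j\le k}\ell_j\le V .
\]
So $V_k\to V$ pointwise and $V_k\ge\ell_1-1$. By dominated convergence we can fix $k$ such that
$\int_Xe^{-V_k}d\mu<\nu(\C)+\eps$. Set
$\delta_n:=\frac12\sup_X\|DV_k\|^2\,\sup_{j>n}\lambda_j$, which tends to $0$.

For $\xi\in P_nX$ and $y\in(I-P_n)X$ we have
$V(\xi+y)\ge V_k(\xi+y)\ge V_k(\xi)+\langle DV_k(\xi),y\rangle$. The formula for the Laplace
transform of a Gaussian measure then gives
\[
\frac{d\nu_n}{d\mu_n}(\xi)=\int e^{-V(\xi+y)}\mu_n^\perp(dy)
\le\exp\Big(-V_k(\xi)+\frac12\|Q^{1/2}(I-P_n)DV_k(\xi)\|^2\Big)\le e^{\delta_n-V_k(\xi)} .
\]
Thus $\Psi(\xi):=V_k(\xi)-\delta_n$ satisfies $e^{-\Psi}\mu_n\ge\nu_n$. The mass of $\nu_n$ is
$\nu(\C)$. The mass of $e^{-\Psi}\mu_n$ is $e^{\delta_n}\int_Xe^{-V_k(P_nx)}\mu(dx)$, which
tends to $\int_Xe^{-V_k}d\mu<\nu(\C)+\eps$ as $n\to\infty$.
\end{proof}

\begin{Theorem}\label{th:reg}
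For every $f\in L^2(\C,\nu)$ the weak solution $u$ belongs to $\Y$, hence to
$W^{2,2}(\C,\nu)\cap W^{1,2}_{-1/2}(\C,\nu)$, and
\begin{equation}\label{main}
\int_\C\big(4\lambda^2u^2+4\lambda\|Du\|^2+\|Q^{-1/2}Du\|^2+\Tr[(D^2u)^2]\big)\,d\nu
\le4\int_\C f^2d\nu .
\end{equation}
In particular, \eqref{old} holds.
\end{Theorem}

\begin{proof}
Estimate \eqref{main} says that $\|u\|_\Y\le2\|f\|_{L^2(\C,\nu)}$. By linearity, density and the
completeness of $\Y$, we may assume that $f\in\FC$.

Lemma \ref{le:maj} provides dimensions $n_j\to\infty$ and measures
\[
m_j=e^{-\Psi_j}\mu_{n_j}=\nu_{n_j}+r_j,\qquad r_j\ge0,\quad r_j(\R^{n_j})<1/j,
\]
with $\Psi_j$ smooth and convex. We may suppose that $f$ depends only on the first $n_j$
variables. Let $L_j$ be the operator associated with $m_j$. By Lemma \ref{le:Rn} there is
$\varphi_j\in C_c^\infty(\R^{n_j})\subset\FC$ such that $f_j:=\lambda\varphi_j-L_j\varphi_j$
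satisfies $\|f_j-f\|_{L^2(m_j)}<1/j$. Since $m_j\ge\nu_{n_j}$ and $f$ is bounded,
\begin{equation}\label{bound}
\|\varphi_j\|_\Y^2\le\int E(\varphi_j)\,dm_j\le4\int f_j^2\,dm_j\longrightarrow4\int_\C f^2d\nu .
\end{equation}
So a subsequence of $(\varphi_j)$ converges weakly in $\Y$ to some $v$ with
$\|v\|_\Y\le2\|f\|_{L^2(\C,\nu)}$.

It remains to see that $v=u$. Let $\psi\in\FC$, and let $j$ be so large that $\psi$ depends only
on the first $n_j$ variables. Set
$h_j:=(\lambda\varphi_j-f)\psi+\frac12\langle D\varphi_j,D\psi\rangle$. By \eqref{ibp},
\[
\int_\C h_j\,d\nu=\int h_j\,dm_j-\int h_j\,dr_j=\int(f_j-f)\psi\,dm_j-\int h_j\,dr_j .
\]
The first term on the right tends to $0$ by the choice of $\varphi_j$. The modulus of the second
one is at most $j^{-1/2}\|h_j\|_{L^2(m_j)}$, and $\|h_j\|_{L^2(m_j)}$ is bounded by
\eqref{bound}. Letting $j\to\infty$ along the subsequence, we find that $v$ satisfies
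\eqref{weak}.
\end{proof}

\subsection{The Neumann boundary condition}\label{sec:bd}

We write $\nabla=Q^{1/2}D$ and $\nabla^2=Q^{1/2}D^2Q^{1/2}$ for the Malliavin gradient and
Hessian. The corresponding Gaussian Sobolev spaces are $W^{1,r}_{1/2}(X,\mu)$ and
$W^{2,r}_{1/2}(X,\mu)$, and $C_{1,r}$, $C_{2,r}$ are their capacities. The Gaussian divergence
$\di$ is minus the adjoint of $\nabla$. For these notions, and for the chain and product rules,
see \cite[Ch.~5]{Boga}. Since $e^{-2U}$ is bounded, restriction to $\C$ maps
$W^{1,r}_\theta(X,\mu)$ continuously into $W^{1,r}_\theta(\C,\nu)$.

We now add the remaining assumptions of \cite{DPL15}.

\begin{Hypothesis}\label{hypG}
\leavevmode
\begin{itemize}
\item[(i)] $U\in W^{1,p_0}_{1/2}(X,\mu)$ for some $p_0>2$.
\item[(ii)] $\C=\{G\le0\}$, where for every $r>1$ the function $G$ is
$C_{2,r}$-quasicontinuous,
\[
G\in W^{2,r}_{1/2}(X,\mu)\cap W^{1,r}(X,\mu),\qquad 1/\|\nabla G\|\in L^r(X,\mu).
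\]
\end{itemize}
\end{Hypothesis}

Let $S:=G^{-1}(0)$, which we may suppose nonempty. We have $\mu(S)=0$, because $\nabla G=0$
a.e.\ on $S$ \cite[Lemma 5.7.7]{Boga}. Set
\[
\A:=\bigcap_{r>1}W^{1,r}_{1/2}(X,\mu),\qquad N:=\frac{\nabla G}{\|\nabla G\|},\qquad
b:=\di N-2\langle\nabla U,N\rangle .
\]
The space $\A$ is an algebra, it is stable under $v\mapsto|v|$, and it contains $C_b^1(X)$. By
(ii) and the chain rule, $\A$ contains $\|\nabla G\|$ and $1/\|\nabla G\|$, and
$N\in W^{1,r}_{1/2}(X,\mu;X)$ for every $r>1$. Therefore $\di N\in L^r(X,\mu)$ for every $r>1$
\cite[\S5.8]{Boga}, and $b\in L^{p_0}(X,\mu)$.

Let $\rho$ be the Hausdorff--Gauss surface measure of \cite{FP}. We quote two facts.
\begin{itemize}
\item[(a)] Every $v\in W^{1,r}_{1/2}(X,\mu)$, $r>1$, has a real valued Borel
$C_{1,r}$-quasicontinuous version, and two such versions agree $\rho$-a.e.\
(\cite[\S5.9]{Boga}, \cite[Thm.~9]{FP}). In surface integrals we always use these versions,
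also for $U$. Products and continuous functions of quasicontinuous functions are
quasicontinuous.
\item[(b)] For every such $v$, the divergence theorem of \cite[Sect.~4]{CL} for the field $vN$
states that $v\in L^1(S,\rho)$ and
\begin{equation}\label{gauss}
\int_Sv\,d\rho=\int_\C\big(\langle\nabla v,N\rangle+v\di N\big)\,d\mu .
\end{equation}
\end{itemize}
We put $\sigma:=e^{-2U}\rho$ on $S$ and $p_0':=p_0/(p_0-1)<2$. By (a), the functions $e^{-2U}$
and $\|\nabla G\|$ are positive and finite $\rho$-a.e.

\begin{Lemma}\label{le:trace}
Let $p>p_0'$. Restriction to $S$, defined on $\A$, extends to a bounded operator
$v\mapsto v_{|S}$ from $W^{1,p}_{1/2}(\C,\nu)$ to $L^1(S,\sigma)$. For all $a\in\A$ and
$v\in W^{1,p}_{1/2}(\C,\nu)$ we have $a\,v_{|S}\in L^1(S,\sigma)$ and
\begin{equation}\label{gaussnu}
\int_Sa\,v_{|S}\,d\sigma
=\int_\C\big(a\langle\nabla v,N\rangle+v\langle\nabla a,N\rangle+abv\big)\,d\nu .
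\end{equation}
\end{Lemma}

\begin{proof}
For $v\in\A$, \eqref{gaussnu} is \eqref{gauss} applied to $ave^{-2U}$. Applying \eqref{gauss} to
$|av|e^{-2U}$ instead, and using H\"older's inequality with $1/p+1/p_0<1$, we get
\[
\int_S|av|\,d\sigma\le\int_\C\big(|a|\,\|\nabla v\|+|v|\,\|\nabla a\|+|abv|\big)\,d\nu
\le c\,\|v\|_{W^{1,p}_{1/2}(\C,\nu)},
\]
with $c$ independent of $v$. The case $a=1$ gives the extension. If $v_j\in\A$ and $v_j\to v$ in
$W^{1,p}_{1/2}(\C,\nu)$, then $(av_j)$ is a Cauchy sequence in $L^1(S,\sigma)$, and a
subsequence converges $\sigma$-a.e.\ to $a\,v_{|S}$. So \eqref{gaussnu} passes to the limit.
\end{proof}

Since $C_b^1(X)\subset\A$, the function $v_{|S}$ is the trace in the sense of
\cite[Definition 3.7]{DPL15}.

\begin{Lemma}\label{le:normal}
For $1\le p<2$, the map $v\mapsto\langle Dv,DG\rangle$ is bounded from $\Y$ to
$W^{1,p}_{1/2}(\C,\nu)$.
\end{Lemma}

\begin{proof}
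For $\varphi\in\FC$, the function $\langle D\varphi,DG\rangle=\sum_kD_k\varphi\,D_kG$ is a
finite sum of elements of $\A$. Its gradient is
$Q^{1/2}(D^2\varphi)DG+(\nabla^2G)Q^{-1/2}D\varphi$. Hence
\[
|\langle D\varphi,DG\rangle|+\|\nabla\langle D\varphi,DG\rangle\|
\le c\,\big(\|DG\|+\|\nabla^2G\|_{\HS}\big)\,E(\varphi)^{1/2},
\]
where $c$ depends only on $\lambda$ and $\|Q\|$. The factor in parentheses belongs to every
$L^r(\C,\nu)$ with $r<\infty$, so H\"older's inequality proves the bound on $\FC$. If
$\varphi_j\in\FC$ and $\varphi_j\to v$ in $\Y$, then $\langle D\varphi_j,DG\rangle$ is a Cauchy
sequence in $W^{1,p}_{1/2}(\C,\nu)$, and it converges to $\langle Dv,DG\rangle$ in
$L^1(\C,\nu)$.
\end{proof}

\begin{Theorem}\label{th:bd}
Assume Hypotheses \ref{hypU} and \ref{hypG}. Let $f\in L^2(\C,\nu)$ and let $u$ be the weak
solution. For $1\le p<2$, the function $w:=\langle Du,DG\rangle$ belongs to
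$W^{1,p}_{1/2}(\C,\nu)$, with norm at most $c_p\|f\|_{L^2(\C,\nu)}$, where $c_p$ does not
depend on $f$. Its trace vanishes $\rho$-a.e.\ on $G^{-1}(0)$.
\end{Theorem}

\begin{proof}
The first statement follows from Theorem \ref{th:reg} and Lemma \ref{le:normal}. Fix
$p\in(p_0',2)$, $\psi\in\FC$, and $\eta\in C_c^\infty(\R)$ with $\eta(0)=1$. Set
$\eta_\eps(t):=\eta(t/\eps)$ and $a:=\psi/\|\nabla G\|\in\A$.

We apply \eqref{gaussnu} to $w$ and to $a\,\eta_\eps(G)\in\A$. Since $\eta_\eps(G)=1$ on $S$ and
$a\langle\nabla G,N\rangle=\psi$, we obtain
\[
\int_Sa\,w_{|S}\,d\sigma=\int_\C\eta_\eps'(G)\,\psi w\,d\nu
+\int_\C\eta_\eps(G)\big(a\langle\nabla w,N\rangle+w\langle\nabla a,N\rangle+abw\big)\,d\nu .
\]
On the other hand $G\in W^{1,2}(X,\mu)$, so $\psi\,\eta_\eps(G)$ is an admissible test function
in \eqref{weak}. This gives
\[
\int_\C\eta_\eps'(G)\,\psi w\,d\nu
=\int_\C\eta_\eps(G)\big(2(f-\lambda u)\psi-\langle Du,D\psi\rangle\big)\,d\nu .
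\]
Therefore $\int_Sa\,w_{|S}\,d\sigma=\int_\C\eta_\eps(G)F\,d\nu$, where $F\in L^1(\C,\nu)$ does
not depend on $\eps$. As $\eps\to0$, the functions $\eta_\eps(G)$ tend to $0$ boundedly outside
the $\mu$-negligible set $S$. Hence
\[
\int_S\psi\,\frac{w_{|S}}{\|\nabla G\|}\,d\sigma=0,\qquad\psi\in\FC .
\]
The signed measure $w_{|S}\|\nabla G\|^{-1}\sigma$ is finite by Lemma \ref{le:trace}, so it is
zero. Since $e^{-2U}/\|\nabla G\|>0$ $\rho$-a.e., we conclude that $w_{|S}=0$ $\rho$-a.e.
\end{proof}

\section{Applications}

By Remark \ref{rem:hyp}, both theorems apply whenever the hypotheses of \cite{DPL15} hold, and
so to the reaction--diffusion and Cahn--Hilliard equations treated there. Theorem \ref{th:reg}
alone requires much less, as the following example shows.

Let $X=L^2(0,1)$ and let $A$ be the second derivative with Dirichlet conditions, so that $\mu$
is the law of a multiple of the Brownian bridge. Given $\alpha>0$ and a convex function
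$\Phi:\R\to\R$ bounded from below, with no growth restriction, set
\[
\C=\{x\in X:\ x\ge-\alpha\ \text{a.e.}\},\qquad U(x)=\int_0^1\Phi(x(s))\,ds .
\]
The set $\C$ is closed and convex, with empty interior. The function $U$ is convex and bounded
from below, and it is lower semicontinuous by Fatou's lemma. The continuous paths with
$\sup|x|\le\alpha$ form a subset of $\C$ of positive $\mu$-measure on which $U$ is finite. So
Hypothesis \ref{hypU} holds, and the weak solution satisfies \eqref{main}. We make no claim
about the boundary condition for this set, nor about the cone $\alpha=0$ of \cite{NP}, which is
$\mu$-negligible.

\end{document}
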